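\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\MF}{\mathscr F}
\newcommand{\SQ}{\mathscr Q}
\newcommand{\Hf}{\mathcal H^{n-1}}
\newcommand{\WT}{W^{1,2}_\top}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Monotonicity formulas without approximation]{Monotonicity formulas for nonlinear potentials and the inverse mean curvature flow without approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
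Benatti, Pluda and Pozzetta found a family of quantities that are monotone along the level sets of $p$-capacitary potentials ($1<p\le2$) and of the weak inverse mean curvature flow ($p=1$). They also showed that almost all of these level sets are curvature varifolds. We give a short proof of their theorem in which no approximating equation is solved. For $p=1$ we compare the solution with its translate by the geodesic flow, and one test function yields both the curvature estimate and the monotonicity. For $p>1$ one cut-off at the critical set is enough.
\end{abstract}
\maketitle

\noindent\underline{Keywords}: monotonicity formulas, inverse mean curvature flow, nonlinear potential theory, curvature varifolds, doubling of variables.

\section{Introduction}

Let $\Omega$ be a compact domain in a noncompact Riemannian manifold $(M,g)$. The inverse mean curvature flow (IMCF) moves $\partial\Omega$ outward with speed $1/H$. Its arrival time solves the case $p=1$ of
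\begin{equation}\label{eq:pde}
\begin{cases}
\dv\big(|\nabla w|^{p-2}\nabla w\big)=|\nabla w|^p&\text{on }M\smallsetminus\Omega,\\
w=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Huisken and Ilmanen \cite{HI} gave this degenerate problem a variational meaning. They proved the Riemannian Penrose inequality by showing that the Hawking mass remains monotone along the resulting weak flow.

For $p>1$, equation \eqref{eq:pde} says that $\ee^{-w/(p-1)}$ is $p$-harmonic. The level sets of such functions carry monotone quantities too; see \cite{Col} for $p=2$ and \cite{AFM,BFM,AMMO} for other exponents. Moser \cite{Mos07} connected the two theories by constructing the weak IMCF as a limit for $p\to1^+$.

Benatti, Pluda and Pozzetta \cite{BPP} gathered these formulas into one family. Write $f=|\nabla w|$, $\Omega_t=\Omega\cup\{w\le t\}$, $\Sigma_t=\partial\Omega_t$ and $\alpha_*=(n-p)/(n-1)$. Let $\nu$, $h$, $\mathring h$ and $H$ be the outer normal, the second fundamental form, its traceless part and the mean curvature of $\Sigma_t$. For $\alpha\ge\alpha_*$ and $t>0$ set
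\begin{align*}
\MF_p(t)&=\ee^{(\frac{\alpha}{n-p}-1)t}\int_{\Sigma_t}f^{\alpha+p-2}\Big[\Big(\frac1{\alpha_*}-\frac1\alpha\Big)f-H\Big]
-\int_0^t\ee^{(\frac{\alpha}{n-p}-1)s}\int_{\Sigma_s}f^{\alpha+p-3}\Ric(\nu,\nu)\,ds,\\
\SQ_p&=(\alpha+p-2)\frac{|\nabla^\top f|^2}{f^2}+|\mathring h|^2+\frac{\alpha-\alpha_*}{p-1}\Big(H-\frac f{\alpha_*}\Big)^2 .
\end{align*}
Here $\nabla^\top$ is the tangential gradient, and the last term of $\SQ_p$ is omitted if $p=1$. For $p>1$, the value $\MF_p(0)$ is given by the same formula on $\partial\Omega$. For $p=1$ we put $\MF_1(0)=-\frac1\alpha\int_{\partial\Omega}H_+^\alpha$, where $H_+=\max\{H,0\}$. We give a new proof of the following result, which is \cite[Theorem 1.1]{BPP}.

\begin{theorem}[Monotonicity formulas]\label{main}
Let $(M,g)$ be a connected noncompact Riemannian manifold of dimension $n\ge3$, not necessarily complete, and let $\Omega\subset M$ be a compact domain with $C^{1,1}$ boundary. Let $p\in[1,2]$ and let $w$ solve \eqref{eq:pde}. Suppose that $\Omega_t\Subset M$ for all $t\in[0,\overline T)$. Then, for every $\alpha\ge\alpha_*$:
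\begin{enumerate}
\item for almost every $t\in(0,\overline T)$, $\Sigma_t$ is a curvature varifold and $h\in L^2(\Sigma_t)$;
\item $\MF_p$ is essentially nondecreasing on $[0,\overline T)$;
\item every nonnegative $\psi\in\Lip_c([0,\overline T))$ satisfies
\begin{equation}\label{eq:main}
-\int_0^{\overline T}\psi'\MF_p\,dt-\psi(0)\MF_p(0)\ge\int_0^{\overline T}\psi(t)\,\ee^{(\frac{\alpha}{n-p}-1)t}\int_{\Sigma_t}f^{\alpha+p-3}\SQ_p\,dt .
\end{equation}
\end{enumerate}
If $p>1$ and $\alpha>\alpha_*$, then equality holds in \eqref{eq:main} and $\MF_p\in W^{1,1}_{\rm loc}([0,\overline T))$.
\end{theorem}

The initial term is slightly sharper than in \cite{BPP}, where $\MF_1(0)$ contains $|H|$ in place of $H_+$, and where $\MF_p(0^+)=\MF_p(0)$ is obtained for smooth boundaries. The convergence and Gauss--Bonnet theorems of \cite{BPP} are neither used nor reproved here.

The proof in \cite{BPP} takes two limits. For $p>1$, the curvature of the level sets is obtained from a regularized equation by varifold compactness. For $p=1$, the given flow is approximated by $p$-harmonic potentials. This needs uniform gradient estimates and the convergence of capacities, areas, varifolds and gradients, followed by lower semicontinuity of the terms of $\SQ_p$. Chen and Lien \cite{CL} have since made the $p$-harmonic approximation local and quantitative. To our knowledge, every earlier proof for $p=1$ passes through an approximating equation, even for $\alpha=2$; see \cite[Section 5]{HI} and \cite{Mos15}.

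We work with the given solution throughout. The idea for $p=1$ is easiest to see in $\R^n$, where $w$ and $w(\cdot+re)$ solve the same equation for each unit vector $e$. Take a convex function $\Phi$, and test the difference of the two equations with $\Phi'$ of the difference quotient. The leading term contains
\[
\frac{1-\ip{\nu(x)}{\nu(x+re)}}{r^2},
\]
which is nonnegative and controls the curvature. The other interior terms converge as $r\to0$ by Rademacher's theorem. Averaging in $e$ turns $|\partial_ew|^\alpha$ into a multiple of $|\nabla w|^\alpha$, and the condition $\alpha\ge1$ is just the convexity of $|s|^\alpha$. On a manifold the geodesic flow replaces translations, and the Jacobi equation produces the Ricci term. The argument uses no existence, uniqueness or regularity theorem for the flow, and no compactness theorem for varifolds.

Several ingredients are borrowed. Doubling of variables goes back to Kru\v zkov \cite{Kru}, and two-point functions are a common tool on manifolds \cite{And}. Calibrations of the IMCF appear in \cite[Section 3]{HI} and \cite{Xu}. Their existence for every weak solution is known, and so is their use with paired test functions in comparison estimates; see \cite[Sections 2 and 3]{CL} and the references there. Lemma \ref{lem:slope} is a pointwise form of the boundary gradient estimate of \cite[Section 3]{HI}. For $p>1$, the vector field below is that of \cite{BPP}, and the favorable sign of the cut-off term is used in \cite{AFM,BFM,BPP}. We observe that this sign already gives the weighted Hessian estimate for $w$ itself, which is obtained by regularization in \cite{Sar,Wan}.

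\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and draws two consequences from the definition of the weak IMCF. Sections \ref{sec:p} and \ref{sec:one} treat $p>1$ and $p=1$, independently of each other. Appendix \ref{app} recalls the definition of curvature varifolds in the form we need.

\section{Preliminaries and notation}\label{sec:prelim}

We extend $w$ by zero to $\Omega$. In both settings below, $w$ is nonnegative and locally Lipschitz. The letter $T$ denotes an arbitrary number in $(0,\overline T)$. Constants $C$ never depend on the small parameters $\delta,\varepsilon,r$. We abbreviate
\[
\beta=\alpha+p-2,\qquad \kappa=\frac{\alpha}{n-p}-1,\qquad c=\frac1{\alpha_*}-\frac1\alpha ,
\]
and note that $\beta\ge(n-2)(p-1)/(n-1)$.

On $\{f>0\}$ let $\nu=\nabla w/f$, and let $P$ be the orthogonal projection onto $\nu^\perp$. Tangential derivatives are $\nabla^\top_Z=\nabla_{PZ}$, and $\dv^\top X=\tr\nabla^\top X$. Integrands involving $\nu$ are set to zero on $\{f=0\}$. Integrals over hypersurfaces are taken with respect to $\Hf$. The coarea formula \cite[Section 3.2]{Fed} reads
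\[
\int_{\Omega_T}\phi f\,dx=\int_0^T\int_{\Sigma_t}\phi\,dt .
\]
For almost every $t$, the set $\Sigma_t$ is rectifiable with finite area, and at almost all of its points $f>0$ and the tangent plane is $\nu^\perp$.

Once we know that $fH\in L^1(\Omega_T)$, the function $\MF_p$ is in $L^1(0,T)$. Integrating its Ricci term by parts in $t$ turns \eqref{eq:main} into
\begin{equation}\label{eq:bulk}
\int\psi(w)\ee^{\kappa w}f^\beta\big(\SQ_p+\Ric(\nu,\nu)\big)dx\le-\int\psi'(w)\ee^{\kappa w}f^{\beta+1}(cf-H)\,dx-\psi(0)\MF_p(0).
\end{equation}
Since $\SQ_p\ge0$, item (3) of Theorem \ref{main} implies item (2). So we have to prove item (1) and \eqref{eq:bulk}.

Let $d$ be the signed distance from $\partial\Omega$, positive outside $\Omega$. It is $C^{1,1}$ near $\partial\Omega$. The map $(z,s)\mapsto\exp_z(s\nu(z))$ is a bi-Lipschitz parametrization of a collar of $\partial\Omega$, in which, almost everywhere,
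\begin{equation}\label{eq:collar}
dx=(1+O(s))\,ds\,d\Hf(z),\qquad \Delta d=H(z)+O(s).
\end{equation}
Finally, fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_\delta=\chi(\cdot/\delta)$.

\subsection{Nonlinear potential theory}
For $p>1$, a solution is a function continuous up to $\partial\Omega$, zero there, such that $\ee^{-w/(p-1)}$ is $p$-harmonic on $M\smallsetminus\Omega$. We use the following classical facts.
\begin{itemize}
\item The function $w$ is $C^1$ up to $\partial\Omega$, and is smooth at interior points where $f>0$ \cite{DiB,Lie}.
\item On each component of $M\smallsetminus\Omega$, either $w\equiv0$, or $w>0$ and $f>0$ on the boundary of the component. This is the strong maximum principle with Hopf's lemma \cite{Tol}.
\item Near a point of $\partial\Omega$ where $f>0$, we have $w\in W^{2,q}$ up to the boundary for all $q<\infty$. Indeed, $\Delta w+(p-2)\nabla^2w(\nu,\nu)=f^2$ is there a linear uniformly elliptic equation with continuous coefficients and bounded right-hand side, so \cite[Theorem 9.15 and Corollary 9.18]{GT} apply after localization.
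\end{itemize}
Since $\beta>0$, the components where $w\equiv0$ contribute nothing to $\MF_p$, and we add them to $\Omega$. Then, in an outer collar of $\partial\Omega$, the function $f$ is bounded away from zero, $w$ is comparable to $d$, and $w\in W^{2,2}\cap C^{1,3/4}$. This collar contains $\Omega_t\smallsetminus\Omega$ for small $t$.

\subsection{Inverse mean curvature flow}
For $p=1$, following \cite{HI}, a solution is a locally Lipschitz function $w\ge0$ on $M$, zero on $\Omega$, such that
\begin{equation}\label{eq:min}
\int_Kf\,dx\le\int_K|\nabla u|+(u-w)f\,dx
\end{equation}
whenever $u$ is locally Lipschitz and agrees with $w$ outside a compact set $K\subset M\smallsetminus\Omega$. We record the two Euler--Lagrange equations of this problem.

\begin{lemma}[Calibration]\label{lem:cal}
There is a measurable vector field $\xi$ on $M$ with $|\xi|\le1$ and $\nabla w=f\xi$, whose restriction to $\Omega$ is Lipschitz and equals $\nabla d$ near $\partial\Omega$, such that
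\begin{equation}\label{eq:cal}
\int_M\ip{\xi}{\nabla\phi}+f\phi\,dx+\int_\Omega\phi\dv\xi\,dx\ge0
\end{equation}
for all $\phi\in\Lip_c(M)$ with $\phi\ge0$ on $\Omega$. In particular, $\dv\xi=f$ weakly on $M\smallsetminus\Omega$.
\end{lemma}

\begin{proof}
For integrable vector fields $X$ on $M\smallsetminus\Omega$, consider the sublinear functional
\[
\Lambda(X)=\int_{\{f>0\}}\ip\nu X\,dx+\int_{\{f=0\}}|X|\,dx.
\]
Taking $u=w+s\phi$ in \eqref{eq:min} and letting $s\to0^+$ gives $-\int f\phi\le\Lambda(\nabla\phi)$ for $\phi\in\Lip_c(M\smallsetminus\Omega)$. By the Hahn--Banach theorem, $\nabla\phi\mapsto-\int f\phi$ extends to a linear functional bounded above by $\Lambda$. It is represented by a field $\xi$ on $M\smallsetminus\Omega$ with $|\xi|\le1$, $\xi=\nu$ on $\{f>0\}$, and $\dv\xi=f$.

Now let $\phi$ be as in the statement. Testing $\dv\xi=f$ with $\chi_\delta(d)\phi$ and using \eqref{eq:collar}, we get
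\[
\int_{M\smallsetminus\Omega}\ip\xi{\nabla\phi}+f\phi\,dx\ge-\lim_{\delta\to0}\int\chi_\delta'(d)|\phi|\,dx=-\int_{\partial\Omega}\phi .
\]
On $\Omega$, let $\xi$ be $\nabla d$ times a cut-off that equals $1$ near $\partial\Omega$. Then $\int_\Omega\dv(\phi\xi)\,dx=\int_{\partial\Omega}\phi$. Adding the two relations gives \eqref{eq:cal}.
\end{proof}

\begin{lemma}[First variation]\label{lem:first}
For every Lipschitz vector field $X$ and every $\eta\in C_c^\infty(0,T)$,
\begin{equation}\label{eq:first}
\int\eta(w)\big(\dv^\top X-f\ip X\nu\big)f\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
As in \cite[Section 5]{HI}, let $\Theta_s$ be the flow of a smooth field $X$ with compact support in $M\smallsetminus\Omega$, and take $u=w\circ\Theta_s$ in \eqref{eq:min}. By a change of variables, the derivative of $\int_K|\nabla u|$ at $s=0$ is $-\int f\dv^\top X$. That of $\int_Kuf$ is $\int f\ip{\nabla w}X$. Their sum vanishes by minimality. By mollification, the same identity holds for Lipschitz fields with compact support in $M\smallsetminus\Omega$. Apply it to $\eta(w)X$ and use $\nabla^\top w=0$.
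\end{proof}

\section{Monotonicity formulas in nonlinear potential theory}\label{sec:p}

In this section $p\in(1,2]$. On the open set $\{f>0\}\smallsetminus\Omega$, the level sets are smooth and $h$, $H$, $\SQ_p$ have their classical meaning. We prove the following statement, which contains Theorem \ref{main} for these values of $p$.

\begin{theorem}\label{thm:p}
For almost every $t\in(0,T)$, $\Sigma_t$ is a curvature varifold whose second fundamental form is the classical one of its regular part and lies in $L^2(\Sigma_t)$. Inequality \eqref{eq:bulk} holds for all $\alpha\ge\alpha_*$. If $\alpha>\alpha_*$, it is an equality, $\MF_p\in W^{1,1}(0,T)$ and $\MF_p(0^+)=\MF_p(0)$.
\end{theorem}

\subsection{Main computation}
On $\{f>0\}\smallsetminus\Omega$ define
\[
\tau=\frac{\nabla^\top f}f,\qquad Y=\ee^{\kappa w}f^\beta\big(\tau+(cf-H)\nu\big).
\]
In this notation, equation \eqref{eq:pde} reads
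\begin{equation}\label{eq:H}
\frac{\partial_\nu f}{f}=\frac{f-H}{p-1}.
\end{equation}

\begin{lemma}\label{lem:div}
We have $\dv Y=\ee^{\kappa w}f^\beta\big(\SQ_p+\Ric(\nu,\nu)\big)$.
\end{lemma}

\begin{proof}
Since $\nabla_\nu\nu=\tau$, $\dv\nu=H$ and $\tr\big((\nabla\nu)^2\big)=|h|^2$, commuting derivatives gives
\[
\dv(\tau-H\nu)=|h|^2-H^2+\Ric(\nu,\nu).
\]
By the product rule and \eqref{eq:H}, $\ee^{-\kappa w}f^{-\beta}\dv Y$ equals $\beta|\tau|^2+|\mathring h|^2+\Ric(\nu,\nu)$ plus
\[
-\frac{n-2}{n-1}H^2+cfH+\kappa f(cf-H)+\frac{f-H}{p-1}\big[(\beta+1)cf-\beta H\big].
\]
Put $\lambda=(\alpha-\alpha_*)/(p-1)$. The coefficients of $H^2$, $fH$ and $f^2$ in the last expression are $\lambda$, $-2\lambda/\alpha_*$ and $\lambda/\alpha_*^2$, so it equals $\lambda(H-f/\alpha_*)^2$.
\end{proof}

Let $\psi\in\Lip_c(0,\overline T)$. The field $\psi(w)\chi_\delta(f)Y$ has compact support in the region where $w$ is smooth. The divergence theorem, Lemma \ref{lem:div} and \eqref{eq:H} give
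\begin{equation}\label{eq:cut}
\int\psi(w)\ee^{\kappa w}f^\beta\Big[\chi_\delta(f)\big(\SQ_p+\Ric(\nu,\nu)\big)+f\chi_\delta'(f)\mathscr E\Big]dx
=-\int\psi'(w)\ee^{\kappa w}\chi_\delta(f)f^{\beta+1}(cf-H)\,dx,
\end{equation}
where $\mathscr E=|\tau|^2+(cf-H)(f-H)/(p-1)$. Note that $0\le f\chi_\delta'(f)\le C\,\mathbf 1_{\{0<f\le2\delta\}}$. If $\alpha>\alpha_*$, then
\begin{equation}\label{eq:coer}
|\tau|^2+|h|^2\le C(\SQ_p+f^2),\qquad -Cf^2\le\mathscr E\le C(\SQ_p+f^2).
\end{equation}

\subsection{Regularity of the level sets}

\begin{lemma}\label{lem:int}
If $\alpha>\alpha_*$, then $f^\beta\SQ_p\in L^1(\Omega_T)$.
\end{lemma}

\begin{proof}
Take $\psi=\eta^2$ in \eqref{eq:cut}, with $\eta\in C_c^\infty(0,\overline T)$. Since $f$ is locally bounded, the Ricci term and the term containing $\mathscr E$ are bounded below uniformly in $\delta$. By \eqref{eq:coer} and Young's inequality, the right-hand side is at most
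\[
\frac12\int\eta(w)^2\ee^{\kappa w}f^\beta\chi_\delta(f)\SQ_p\,dx+C.
\]
Absorb the integral and let $\delta\to0$. This proves integrability away from $\partial\Omega$. Near $\partial\Omega$ it follows from $w\in W^{2,2}$ and the lower bound on $f$.
\end{proof}

Choose $\alpha=3-p>\alpha_*$, so that $\beta=1$. Lemma \ref{lem:int} and \eqref{eq:coer} give $f(|\tau|^2+|h|^2)\in L^1(\Omega_T)$. Hence $fH\in L^1(\Omega_T)$, and $\tau,h\in L^2(\Sigma_t)$ for almost every $t$.

Fix such a $t$ for which $\Sigma_t$ has finite area and $\Sigma_t\cap\{f=0\}$ is negligible. Let $X$ be one of the tangent fields of Appendix \ref{app}; it is bounded, and $|\dv^\top X|\le C(1+|h|)$. The divergence theorem on the smooth part of $\Sigma_t$ yields
\[
\Big|\int_{\Sigma_t}\chi_\delta(f)\dv^\top X\Big|=\Big|\int_{\Sigma_t}f\chi_\delta'(f)\ip\tau X\Big|\le C\int_{\Sigma_t\cap\{0<f\le2\delta\}}|\tau|\xrightarrow{\delta\to0}0 .
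\]
So \eqref{eq:crit} holds, which proves the first assertion of Theorem \ref{thm:p}.

\subsection{Proof of Theorem \ref{thm:p}}
Let $\alpha>\alpha_*$. By Lemma \ref{lem:int} and \eqref{eq:coer}, dominated convergence applies to \eqref{eq:cut} as $\delta\to0$, and the term containing $\mathscr E$ disappears. Thus \eqref{eq:bulk} is an equality for $\psi\in\Lip_c(0,\overline T)$. In other words, the distributional derivative of $\MF_p$ is $\ee^{\kappa t}\int_{\Sigma_t}f^{\beta-1}\SQ_p$, which lies in $L^1(0,T)$. To allow $\psi(0)\ne0$, it suffices to show that $\MF_p(0^+)=\MF_p(0)$.

Take $\theta\in C_c^\infty(0,1)$ with $\int\theta=1$. By the coarea formula,
\begin{equation}\label{eq:trace}
\MF_p(0^+)=\lim_{\varepsilon\to0}\frac1\varepsilon\int\theta(w/\varepsilon)f^{\beta+1}(cf-H)\,dx .
\end{equation}
The integrand is supported in a set of volume $O(\varepsilon)$. On this set $|\nu-\nabla d|\le C\varepsilon^{3/4}$, because $\nu=\nabla d$ on $\partial\Omega$ and $w\in C^{1,3/4}$. Since $H-\Delta d=\dv(\nu-\nabla d)$, an integration by parts shows that replacing $H$ by $\Delta d$ in \eqref{eq:trace} causes an error of at most
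\[
\int_{\{0<w<\varepsilon\}}\frac C\varepsilon|\nabla^2w|\,|\nu-\nabla d|+\frac C{\varepsilon^2}|\nu-\nabla d|^2\,dx\le C\varepsilon^{1/4}+C\varepsilon^{1/2}.
\]
Here we used $2\ip\nu{\nu-\nabla d}=|\nu-\nabla d|^2$ and $w\in W^{2,2}$. At $x=\exp_z(\varepsilon\sigma\nu(z))$ we have $w/\varepsilon\to\sigma f(z)$. Hence \eqref{eq:collar} shows that the limit in \eqref{eq:trace} is $\int_{\partial\Omega}f^\beta(cf-H)=\MF_p(0)$.

Finally, let $\alpha\searrow\alpha_*$ in \eqref{eq:bulk}. Fatou's lemma applies to the term containing $\SQ_p$. All other terms converge, since $f$ is bounded on $\Omega_T$ and $fH\in L^1(\Omega_T)$. \qed

\section{Monotonicity formula for the IMCF}\label{sec:one}

In this section $p=1$, and $\xi$ is the field of Lemma \ref{lem:cal}.

\begin{theorem}\label{thm:one}
For almost every $t\in(0,T)$, $\Sigma_t$ is a curvature varifold with mean curvature $H=f$, the function $f$ has a weak tangential gradient on $\Sigma_t$, and $h,\nabla^\top f/f\in L^2(\Sigma_t)$. For $\alpha\ge1$ and nonnegative $\psi\in\Lip_c([0,\overline T))$,
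\begin{equation}\label{eq:one}
\int\psi(w)f^{\alpha-1}\Big[(\alpha-1)\frac{|\nabla^\top f|^2}{f^2}+|h|^2+\Ric(\nu,\nu)\Big]dx
\le\frac1\alpha\int(\psi+\psi')(w)f^{\alpha+1}dx+\frac{\psi(0)}\alpha\int_{\partial\Omega}H_+^\alpha .
\end{equation}
\end{theorem}

This gives Theorem \ref{main} for $p=1$. Indeed, replace $\psi$ by $\ee^{\kappa t}\psi$ in \eqref{eq:one}. Since $|h|^2=|\mathring h|^2+f^2/(n-1)$, $1+\kappa=\alpha/(n-1)$ and $cf-H=-f/\alpha$, the result is \eqref{eq:bulk}.

\subsection{The initial slope}

\begin{lemma}\label{lem:slope}
For almost every $z\in\partial\Omega$, we have $w(\exp_zZ)\le H_+(z)\ip Z{\nu(z)}_++o(|Z|)$ as $Z\to0$.
\end{lemma}

\begin{proof}
Let $z$ be a point where $\partial\Omega$ is twice differentiable, and let $k>H_+(z)$. In normal coordinates at $z$, write $\Omega=\{x_n\le q(x')+o(|x'|^2)\}$, where $q$ is a quadratic form. Put
\[
\rho=x_n-q(x')+\varepsilon|x'|^2,\qquad N=\nabla\rho/|\nabla\rho|.
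\]
At $z$ we have $|\nabla\rho|=1$ and $\dv N=H(z)+2(n-1)\varepsilon$. So we can choose $\varepsilon>0$ and a small ball $B$ around $z$ such that $\dv N<k|\nabla\rho|$ on $\overline B$, and $\rho>0$ on $\overline B\smallsetminus\Omega^\circ$ except at $z$. Let $\ell>0$ be the minimum of $k\rho$ on $\partial B\smallsetminus\Omega^\circ$, and let $u=\min\{w,\ell\}$. We claim that $u\le k\rho$ on $B\smallsetminus\Omega$. This proves the lemma, since $u=w$ near $z$ and $k>H_+(z)$ is arbitrary.

The claimed inequality holds on the boundary of $B\smallsetminus\Omega$. Suppose that $m=\sup_{B\smallsetminus\Omega}(u-k\rho)>0$. For $0<\delta<m$, the function $\phi=(u-k\rho-m+\delta)_+$ is compactly supported in $B\smallsetminus\Omega$ and not identically zero, and $0\le\phi\le\delta$. We have $\ip\xi{\nabla u}=|\nabla u|$ and $\ip N{\nabla\rho}=|\nabla\rho|$, so $\ip{\xi-N}{\nabla\phi}\ge0$. Moreover $f\ge\ip N{\nabla u}=k|\nabla\rho|+\ip N{\nabla\phi}$ on $\{\phi>0\}$. Integrating by parts twice, we find
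\[
0\le\int\ip{\xi-N}{\nabla\phi}\,dx=\int\phi\,(\dv N-f)\,dx\le\int\phi\Big[\Big(1+\frac\phi2\Big)\dv N-k|\nabla\rho|\Big]dx .
\]
The last integral is negative for small $\delta$, a contradiction.
\end{proof}

\subsection{A two-point inequality}
Let $SM$ be the unit tangent bundle with the measure $dx\,de$, where $de$ is the uniform probability measure on each fiber. For a Lipschitz function $\phi$ on $SM$, let $D\phi(x,e)\in T_xM$ be its horizontal gradient, obtained by moving $x$ and transporting $e$ in parallel. Parallel transport preserves $de$, so
\begin{equation}\label{eq:avg}
\nabla\int\phi\,de=\int D\phi\,de .
\end{equation}

For small $r>0$ let $y=\exp_x(re)$. Write $\hat w=w(y)$ and $\hat f=f(y)$, and let $\hat\xi\in T_xM$ be the parallel transport of $\xi(y)$ along the geodesic. Define
\[
v_r=\frac{\hat w-w}r,\qquad \omega_r=1-\ip\xi{\hat\xi}\ge0 .
\]
All integrands below vanish unless $x$ or $y$ lies in a fixed compact set, so completeness plays no role. We use three facts.
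\begin{enumerate}
\item[(a)] The geodesic flow preserves $dx\,de$ (Liouville's theorem). Hence so does the map that reverses the geodesic segment from $x$ to $y$, which exchanges $x$ and $y$.
\item[(b)] As $r\to0$, we have $v_r\to v:=\ip{\nabla w}e$, $\hat f\to f$ and $\hat\xi\to\xi$, boundedly and in measure on compact sets. The first limit is Rademacher's theorem. The others follow from (a) and the density of continuous functions in $L^1$. In particular, $\hat f\omega_r\to f(1-|\xi|^2)=0$.
\item[(c)] For $Z\in T_xM$ with $|Z|\le1$, almost everywhere,
\begin{equation}\label{eq:jacobi}
\ip{D\hat w}Z=\hat f\,\Big\langle\hat\xi,\,Z-\frac{r^2}2R(Z,e)e\Big\rangle+O(r^3).
\end{equation}
Indeed, the corresponding variation of $y$ is $J(r)$, where $J''+R(J,e)e=0$, $J(0)=Z$ and $J'(0)=0$.
\end{enumerate}

Let $\Phi$ be a smooth even function on $\R$ with $\Phi(0)=0$ and $\Phi''>0$. Define $\varphi$ by $\varphi(|Z|)=\int\Phi(\ip Ze)\,de$. Differentiating twice at $Z=\nabla w\ne0$ gives
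\begin{equation}\label{eq:hess}
\int\Phi''(v)\,e\otimes e\,de=\varphi''(f)\,\nu\otimes\nu+\frac{\varphi'(f)}fP .
\end{equation}

\begin{proposition}\label{prop:two}
Let $\psi\in C_c^\infty(-\infty,\overline T)$ be nonnegative, and put
\[
E_r=\iint\big(\psi(w)+\psi(\hat w)\big)\Phi''(v_r)\,\hat f\,\frac{\omega_r}{r^2}\,dx\,de .
\]
Then
\begin{equation}\label{eq:two}
\limsup_{r\to0}E_r+\int\psi(w)\varphi'(f)\Ric(\nu,\nu)\,dx\le\int(\psi+\psi')(w)\varphi(f)f\,dx+\psi(0)\int_{\partial\Omega}\varphi(H_+).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the test function.} Define
\[
b(s,t)=\frac{\psi(s)+\psi(t)}r\,\Phi'+\psi(s)\,\Phi ,
\]
where $\Phi$ and its derivatives are evaluated at $(t-s)/r$. Its partial derivatives are
\begin{align*}
b_1(s,t)&=-\frac{\psi(s)+\psi(t)}{r^2}\Phi''+\frac{\psi'(s)-\psi(s)}r\Phi'+\psi'(s)\Phi,\\
b_2(s,t)&=\frac{\psi(s)+\psi(t)}{r^2}\Phi''+\frac{\psi(s)+\psi'(t)}r\Phi' .
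\end{align*}
Since $\Phi'$ is odd and $\Phi''$ is even, we obtain the cancellation
\begin{equation}\label{eq:cancel}
b(s,t)+b_1(s,t)+b_2(t,s)=(\psi+\psi')(s)\,\Phi .
\end{equation}
For $t\ge0$ we have $b(0,t)\ge0$, so $\phi=\int b(w,\hat w)\,de$ is admissible in \eqref{eq:cal}. From now on $b,b_1,b_2$ are evaluated at $(w,\hat w)$ unless stated otherwise. By \eqref{eq:avg}, \eqref{eq:jacobi} with $Z=\xi$, and $b_2=O(r^{-2})$,
\[
0\le\iint(b+b_1)f+b_2\hat f\Big(1-\omega_r-\frac{r^2}2\ip{R(\xi,e)e}{\hat\xi}\Big)dx\,de+\int_\Omega\int b\dv\xi\,de\,dx+O(r).
\]
By (a), $\iint b_2(w,\hat w)\hat f=\iint b_2(\hat w,w)f$. Thus \eqref{eq:cancel} gives
\begin{equation}\label{eq:key}
\iint b_2\hat f\omega_r+\iint\frac{r^2b_2}2\hat f\ip{R(\xi,e)e}{\hat\xi}\le\iint(\psi+\psi')(w)\Phi(v_r)f+\int_\Omega\int b\dv\xi+O(r).
\end{equation}
We now let $r\to0$ in each of these four integrals.

\emph{Step 2: the interior terms.} By (b), the third integral tends to $\int(\psi+\psi')(w)\varphi(f)f\,dx$. Also $r^2b_2/2\to\psi(w)\Phi''(v)$ boundedly and in measure. By \eqref{eq:hess}, the second integral therefore tends to
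\[
\iint\psi(w)\Phi''(v)f\ip{R(\nu,e)e}\nu\,dx\,de=\int\psi(w)\varphi'(f)\Ric(\nu,\nu)\,dx .
\]
Next, $|\psi'|\le C\sqrt\psi$, as for every nonnegative function in $C^2_c(\R)$, and $\Phi''(v_r)\ge1/C$. By the Cauchy--Schwarz inequality and (b), the first integral differs from $E_r$ by at most
\[
\frac Cr\iint\big(\psi(w)+\psi(\hat w)\big)^{1/2}\hat f\omega_r\le CE_r^{1/2}\Big(\iint\hat f\omega_r\Big)^{1/2}=o(1)\,E_r^{1/2},
\]
where the last integral is over a fixed compact set.

\emph{Step 3: the boundary term.} If $x\in\Omega$, then $b=0$ unless $x=\exp_z(-r\sigma\nu(z))$ with $z\in\partial\Omega$ and $0<\sigma<1$. Identify the unit spheres at $x$ and $z$ by parallel transport, and write $e_n=\ip e{\nu(z)}$. At such points,
\[
0\le rb=2\psi(0)\Phi'(v_r)+O(r),\qquad \dv\xi\le H_+(z)+O(r).
\]
Since $y=\exp_z\big(r(e-\sigma\nu(z))+O(r^2)\big)$, Lemma \ref{lem:slope} gives $\limsup_rv_r\le H_+(z)(e_n-\sigma)_+$ for almost every $z$. By \eqref{eq:collar} and Fatou's lemma for bounded functions, the upper limit of the fourth integral is at most
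\[
2\psi(0)\int_{\partial\Omega}\int\int_0^1H_+\Phi'\big(H_+(e_n-\sigma)_+\big)\,d\sigma\,de
=2\psi(0)\int_{\partial\Omega}\int\Phi\big(H_+(e_n)_+\big)\,de=\psi(0)\int_{\partial\Omega}\varphi(H_+).
\]
Now \eqref{eq:key} shows first that $E_r$ stays bounded, and then that \eqref{eq:two} holds.
\end{proof}

\subsection{Regularity of the level sets}
It remains to identify the limit of $E_r$. Let $\mu$ denote the measure $f\,dx$ on $\Omega_T$, and also $f\,dx\,de$ on the part of $SM$ over $\Omega_T$. Put $D^\top=PD$.

\begin{lemma}\label{lem:close}
Let $\phi_j$ be Lipschitz functions on $SM$. If $\phi_j\to0$ in $L^2(\mu)$ and $D^\top\phi_j$ is bounded in $L^2(\mu)$, then $D^\top\phi_j\rightharpoonup0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function on $SM$ and $Z$ a smooth vector field on $M$. Apply \eqref{eq:first} to $X=(\int\zeta\phi_j\,de)Z$. By \eqref{eq:avg},
\[
\Big|\int\eta(w)\zeta\ip{D^\top\phi_j}Z\,d\mu\Big|\le C\|\phi_j\|_{L^2(\mu)}\to0.
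\]
The fields $\eta(w)\zeta Z$ span a dense subspace of $L^2(\mu)$.
\end{proof}

We say that a function or vector field $X$ on $\Omega_T$ belongs to $\WT$ if there are Lipschitz $X_j$ such that $X_j\to X$ and $\nabla^\top X_j$ converges, both in $L^2(\mu)$. We call the second limit $\nabla^\top X$. It does not depend on the sequence, by Lemma \ref{lem:close} (view a vector field as the function $\ip Xe$ on $SM$). By Mazur's lemma, weak convergence of $\nabla^\top X_j$ suffices. Passing to the limit shows that \eqref{eq:first} holds for vector fields in $\WT$, and that the chain rule holds for $C^1$ functions of $x$ and of bounded elements of $\WT$.

\begin{proposition}\label{prop:sob}
The field $\nabla w$ belongs to $\WT$. If $A=\nabla^\top(\nabla w)$ and $A^*$ is its adjoint, then for $\Phi$ and $\psi$ as above, with $\psi=0$ on $[T,\infty)$,
\begin{equation}\label{eq:lsc}
\int\psi(w)\Big[\varphi''(f)\frac{|A^*\nu|^2}f+\varphi'(f)\frac{|PA|^2}{f^2}\Big]dx\le\liminf_{r\to0}E_r .
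\end{equation}
\end{proposition}

\begin{proof}
On $\{f>0\}$, where $\xi=\nu$, put $G_r=\hat fP\hat\xi/r$. There $|P\hat\xi|^2\le1-(1-\omega_r)^2\le2\omega_r$ and $D^\top w=0$. Together with \eqref{eq:jacobi}, this gives
\begin{equation}\label{eq:G}
D^\top v_r=G_r+O(r),\qquad |G_r|^2\le2\hat f^2\,\frac{\omega_r}{r^2}.
\end{equation}
Proposition \ref{prop:two}, with $\Phi(s)=s^2$ and a test function equal to $1$ on $[0,T]$, now shows that $G_r$ and $D^\top v_r$ are bounded in $L^2(\mu)$.

The Lipschitz vector fields $V_r=n\int v_r\,e\,de$ converge to $\nabla w$ in $L^2(\mu)$. By \eqref{eq:avg}, their tangential derivatives are bounded in $L^2(\mu)$. Hence $\nabla w\in\WT$ and $\nabla^\top V_r\rightharpoonup A$. Lemma \ref{lem:close}, applied to $v_r-\ip{V_r}e$, gives $G_r\rightharpoonup A^*e$ in $L^2(\mu)$.

By \eqref{eq:G}, $E_r\ge\int\lambda_r|G_r|^2\,d\mu$, where
\[
\lambda_r=\frac{\big(\psi(w)+\psi(\hat w)\big)\Phi''(v_r)}{2f(\hat f+r)}\longrightarrow\lambda=\frac{\psi(w)\Phi''(v)}{f^2}\qquad\text{in $\mu$-measure}.
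\]
For each $k>0$ we have $\min\{\lambda_r,k\}^{1/2}G_r\rightharpoonup\min\{\lambda,k\}^{1/2}A^*e$. Use the lower semicontinuity of the norm and let $k\to\infty$. This gives $\int\lambda|A^*e|^2\,d\mu\le\liminf_rE_r$, which is \eqref{eq:lsc} by \eqref{eq:hess}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
\emph{Step 1: the second fundamental form.} Since $T$ is arbitrary, \eqref{eq:lsc} and \eqref{eq:two} with $\Phi(s)=s^2$ show that $|A|/f\in L^2(\mu)$. By the chain rule, $f_\delta=(|\nabla w|^2+\delta^2)^{1/2}$ and $\nabla w/f_\delta$ belong to $\WT$, with tangential derivatives bounded by $|A|$ and $|A|/f$ respectively. Letting $\delta\to0$ gives $f,\nu\in\WT$ and
\begin{equation}\label{eq:ident}
\nabla^\top f=A^*\nu,\qquad h:=\nabla^\top\nu=PA/f .
\end{equation}
In particular $h,\nabla^\top f/f\in L^2(\Sigma_t)$ for almost every $t$. We now insert four kinds of vector fields in \eqref{eq:first}.
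\begin{itemize}
\item The fields $X=\phi\nu$, with $\phi$ smooth, give $\tr h=f$.
\item Let $S$ be a smooth skew-symmetric $2$-tensor and let $X^i=S^{ij}\nu_j$. Then $\ip X\nu=0$ and $\dv^\top X=\nu_j\nabla_iS^{ij}+S^{ij}h_{ij}$. The first term contributes nothing to \eqref{eq:first}, because $\nabla_j\nabla_iS^{ij}=0$ and $\eta(w)f\nu$ is the gradient of a function in $\Lip_c(M)$. Hence $h$ is symmetric.
\item The tangent fields of Appendix \ref{app} belong to $\WT$ by the chain rule. Since $\eta$ is arbitrary, each of them satisfies \eqref{eq:crit} on almost every $\Sigma_t$. Taking a countable $C^1$-dense set of test functions, we find one exceptional set of levels for all of them.
\item In the same way, the fields $X=fZ$, with $Z$ smooth, show that $\nabla^\top f$ is the weak tangential gradient of $f$ on almost every $\Sigma_t$.
\end{itemize}
Thus almost every $\Sigma_t$ is a curvature varifold with second fundamental form $h$ and mean curvature $f$.

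\emph{Step 2: the inequality.} Combining \eqref{eq:two}, \eqref{eq:lsc} and \eqref{eq:ident}, we obtain
\begin{equation}\label{eq:growth}
\int\psi(w)\Big[\varphi''(f)\frac{|\nabla^\top f|^2}f+\varphi'(f)\big(|h|^2+\Ric(\nu,\nu)\big)\Big]dx
\le\int(\psi+\psi')(w)\varphi(f)f\,dx+\psi(0)\int_{\partial\Omega}\varphi(H_+).
\end{equation}
For $\alpha\ge1$ choose
\[
\Phi_\delta(s)=\frac{(s^2+\delta^2)^{\alpha/2}-\delta^\alpha}{\alpha\int|e_n|^\alpha\,de},
\]
which satisfies $\Phi_\delta''>0$. As $\delta\to0$, the corresponding functions satisfy $\varphi_\delta(s)\to s^\alpha/\alpha$ and $\varphi_\delta'(s)\to s^{\alpha-1}$ for $s>0$, boundedly on bounded intervals. Also, by Fatou's lemma on the sphere,
\[
\liminf_{\delta\to0}\varphi_\delta''(s)=\liminf_{\delta\to0}\int\Phi_\delta''(se_n)\,e_n^2\,de\ge(\alpha-1)s^{\alpha-2}.
\]
Apply Fatou's lemma to the two nonnegative terms on the left of \eqref{eq:growth}, and dominated convergence to the others. This gives \eqref{eq:one} for smooth $\psi$. The Lipschitz case follows by extending $\psi$ to $\R$ and mollifying. \qed

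\appendix
\section{Curvature varifolds}\label{app}

Embed $M$ isometrically in $\R^N$. Let $\Sigma\subset M$ be a rectifiable hypersurface of finite area, and regard the projection $P(x)$ onto $T_x\Sigma$ as an $N\times N$ matrix. Following Hutchinson \cite{Hut}, $\Sigma$ is a \emph{curvature varifold} if there are $B_{ijk}\in L^1(\Sigma)$ such that
\begin{equation}\label{eq:hut}
\int_\Sigma P_{ij}\frac{\partial u}{\partial x_j}+B_{ijk}\frac{\partial u}{\partial P_{jk}}+B_{jij}\,u=0
\end{equation}
for all $i$ and all $u=u(x,P)\in C^1_c(\R^N\times\R^{N^2})$, with summation over repeated indices.

In both Sections \ref{sec:p} and \ref{sec:one}, the normal $\nu$ has a tangential derivative $h\in L^2(\Sigma)$ that obeys the chain rule. We have $P=P_M-\nu\otimes\nu$, where $P_M$ is the projection onto $TM$. So $B_{ijk}:=\nabla^\top_iP_{jk}$ belongs to $L^2(\Sigma)$. Let $P_i$ be the $i$-th column of $P$, and consider the tangent field $X=u(x,P(x))P_i(x)$. By the chain rule, the integrand of \eqref{eq:hut} is $\dv^\top X$. Hence $\Sigma$ is a curvature varifold as soon as
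\begin{equation}\label{eq:crit}
\int_\Sigma\dv^\top X=0\qquad\text{for all these fields }X .
\end{equation}
The tensor $B$ is given in terms of $h$ by the same algebraic formula as for a smooth hypersurface. Therefore, when $h$ is symmetric, the generalized second fundamental form of $\Sigma$ relative to $M$ is $-h\,\nu$, and its mean curvature is $\tr h$.

\end{document}
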